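# Representation independence for dynamic boundaries: an exact rule with ownership transfer and nested linking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central rule of relational region logic derives the equivalence of two linked programs from a hidden coupling between two implementations of a module. We show that the published rule is unsound, and replace it by a more general one. The new obligation on a method is that it create no new visible disagreement between the two runs. For any given admissible coupling, this obligation is necessary and sufficient for the intended conclusion, and it can be written in the existing first-order syntax. The new rules allow outward ownership transfer and nested linking, which the original work left unresolved. They also allow recursion and have termination-sensitive versions.

## 1. Previous results and what is new

Hoare [2] proved changes of data representation correct by means of coupling relations. For pointer programs whose encapsulation is specified by *dynamic boundaries* [3], the strongest such result is Theorem 8.1 of Banerjee, Nagasamudram, Naumann and Nikouei [1]. It asserts the soundness of a relational logic. Three of its rules, rLocEq, rSOF and rLink, combine to give the representation independence rule rMLink. That result has the following restrictions.

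- Boundaries may never shrink, so a module cannot release a location to its client.
- Clients may not contain `let`, so layers of modules cannot be linked one after another.
- Couplings must survive arbitrary extensions of the correspondence between references.
- Termination is not preserved, and the linking proofs are given only for non-recursive methods.

The first two are the technical limitations stated in [1, §2.6]. For the second, [1, §8.5] outlines an extension in which all calls are synchronized, without proof. The verifier WhyRel [5] implements the logic and has been extended to ∀∃ properties [6]. I know of no later theorem that removes these limitations.

Ownership transfer and modular linking are available in other frameworks: a fixed ownership discipline [7], separation-based refinement [8–10], and open compiler simulations [11]. Those results do not give a rule for dynamic boundaries, where the two runs may hide different locations and need agree only on a declared read effect.

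This paper proves the following.

1. **rMLink is unsound**, so Theorem 8.1 of [1] is false as stated (Theorem 2). Its premises can hold while the two linked programs, started in the same state, compute different public integers.
2. **Stronger replacements for all three rules** (Theorem 5). Boundaries may grow and shrink, clients may contain `let`, and methods may be recursive. Termination equivalence of methods lifts to clients. Every client provable in the unary logic of [1] is covered (Proposition 3).
3. **The new method obligation is exact** (Theorem 6). It holds if and only if the conclusion of rMLink, with the coupling retained, holds for all clients. The coupling need not be monotone.
4. **Nested linking** (Theorem 8). Each layer is verified without the couplings of the other layers. In the termination-insensitive version, calls between layers need not be synchronized.

The decomposition into three rules is from [1], and second-order framing is due to O'Hearn, Yang and Reynolds [4]. Treating external calls as synchronization points is the idea behind open simulations [9–11].

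## 2. Setting

### Programs

We use the language of [1]:

```
C ::= skip | x := F | x := new K | x := y.f | x.f := y | m() | C; C
    | if E then C else C | while E do C | var x in C
    | let m1 = B1, ..., mn = Bn in C
```

Values are integers, booleans, references (null or an object), and *regions* (finite sets of references). Expressions use arithmetic, equality, and the region operators $\varnothing$, $\{E\}$, $\cup$, $\cap$, $\setminus$, restriction to a class, and image. The image $G{\cdot}f$ collects the references stored in the $f$-fields of objects in $G$.

A *state* $\sigma$ has finitely many allocated objects and no dangling references. It assigns values to its *locations*: the global variables and the fields $o.f$ of allocated objects. Write $\sigma\le\tau$ if every object of $\sigma$ is allocated in $\tau$ with the same class. Specifications may mention the allocated set `alloc`, which we do not count as a location.

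A *configuration* $(k,\sigma)$ also has a *control* $k$, holding the remaining code and the local variables. A control is *internal*, *done*, *faulted*, or *calling* a free method $m$. If $k$ is calling, $k^+$ is the control just after the call. Exactly the internal configurations can take steps. Null dereference steps to a faulted control.

A *segment* is a finite, possibly empty, sequence of steps. It is *complete* if its last control is not internal. Allocation may pick any unused reference, and it initializes fields to default values. Steps are otherwise deterministic and commute with renaming of references, so termination does not depend on these choices.

A control of $\mathsf{let}\ \bar m=\bar B\ \mathsf{in}\ C$ is a stack with a control of $C$ at the bottom.

- Steps of the top entry are steps of the stack.
- If the top entry $k$ is calling $m\in\bar m$, one step replaces it by $k^+$ and pushes the initial control of $B_m$.
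- If the top entry is done and is not the bottom entry, one step pops it.
- Otherwise the stack is done, faulted or calling just as its top entry is.

Bodies may be recursive and have no free local variables. Up to administrative steps, this is the semantics of [1].

### Specifications and boundaries

An *effect* $\varepsilon$ is a list of items $\mathsf{rd}\,x$, $\mathsf{wr}\,x$, $\mathsf{rd}\,G{\cdot}f$ and $\mathsf{wr}\,G{\cdot}f$, with $\mathsf{rw}$ meaning both. Here $G{\cdot}f$ denotes the $f$-fields of the objects in $G$. In a state $\sigma$, the effect determines sets of locations $\mathrm{rd}_\varepsilon(\sigma)$ and $\mathrm{wr}_\varepsilon(\sigma)$.

For a specification $s=P\leadsto Q\,[\varepsilon]$, let $\mathrm{pre}\,s$ be the set of states satisfying $P$. Let $\mathrm{post}\,s$ consist of the pairs $\sigma\le\tau$ such that:

- $\tau$ satisfies $Q$, with snapshot variables taking their values from $\sigma$;
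- every changed location of $\sigma$ is in $\mathrm{wr}_\varepsilon(\sigma)$;
- nothing is allocated unless $\varepsilon$ contains $\mathsf{wr}\,\mathsf{alloc}$.

Call $s$ *covered* if $\mathrm{wr}_\varepsilon(\sigma)\subseteq\mathrm{rd}_\varepsilon(\sigma)$ for all $\sigma\in\mathrm{pre}\,s$.

A *boundary* $\delta$ is a read effect that, with each item $\mathsf{rd}\,G{\cdot}f$, also lists the reads needed to evaluate $G$. As recommended in [1, §3.5], boundaries do not mention `alloc`. Put $\delta(\sigma)=\mathrm{rd}_\delta(\sigma)$. Write $\sigma\sqsubseteq_\delta\tau$ if $\sigma\le\tau$ and no location in $\delta(\sigma)$ has changed. Then $\delta(\tau)=\delta(\sigma)$, so $\sqsubseteq_\delta$ is a preorder.

### Worlds and contracts

A *world* is a triple $w=(\sigma,\sigma',\pi)$, where $\pi$ is a class-preserving partial bijection between the objects of $\sigma$ and $\sigma'$. Write $w\le v$ if $\le$ holds on both sides and the bijection is extended.

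Integers and booleans are *related* if they are equal. References are related if both are null or $\pi$ pairs them. Regions are related if this relation restricts to a bijection between them.

Let $\mathrm{Loc}(w)$ be the disjoint union of the locations of the two states. Form $\mathrm{rd}_\varepsilon(w)$, $\mathrm{wr}_\varepsilon(w)$ and $\delta(w)$ in the same way, and put $\mathrm{fresh}(w,v)=\mathrm{Loc}(v)\setminus\mathrm{Loc}(w)$.

The two copies of a variable are *partners*, as are $o.f$ and $\pi(o).f$. Let $\mathrm{Ag}(w)$ be the set of locations that have a partner holding a related value. It is closed under partners, and:

> **(F)** If $w\le v$, $l\in\mathrm{Ag}(w)$, and neither $l$ nor its partner has changed, then $l\in\mathrm{Ag}(v)$.

The set of *visible disagreements* is

$$D_\delta(w)=\mathrm{Loc}(w)\setminus\big(\delta(w)\cup\mathrm{Ag}(w)\big).$$

A *contract* $S$ consists of a set $\mathrm{pre}\,S$ of worlds and a set $\mathrm{post}\,S$ of pairs $w\le v$. A pair of closed commands *satisfies* $S$ if the following holds. Whenever both run to completion from a world $w\in\mathrm{pre}\,S$, neither has faulted, and their final states are those of some $v$ with $(w,v)\in\mathrm{post}\,S$.

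A *coupling* $J$ is a set of worlds. The contract $S\odot J$ adds the requirement that the initial and final worlds lie in $J$.

A specification $s=P\leadsto Q\,[\varepsilon]$ yields two contracts. Their common precondition says that both states lie in $\mathrm{pre}\,s$ and

$$\mathrm{rd}_\varepsilon(w)\cap D_\delta(w)=\varnothing .$$

Both postconditions require $w\le v$ and $\mathrm{post}\,s$ on each side. In addition:

$$\begin{aligned}
\mathrm{locEq}_\delta(s)&:\quad D_\delta(v)\cap\big(\mathrm{fresh}(w,v)\cup\mathrm{wr}_\varepsilon(w)\big)=\varnothing,\\
\mathrm{Eq}_\delta(s)&:\quad D_\delta(v)\subseteq D_\delta(w).
\end{aligned}$$

The first is the local equivalence of [1, Definition 8.4], with its notation unfolded. The second is our replacement.

**Lemma 1.** If $s$ is covered and $w$ satisfies the precondition, the postcondition of $\mathrm{Eq}_\delta(s)$ implies that of $\mathrm{locEq}_\delta(s)$.

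*Proof.* $D_\delta(w)$ contains no fresh location, and it misses $\mathrm{rd}_\varepsilon(w)\supseteq\mathrm{wr}_\varepsilon(w)$. ∎

We use two further preorders on worlds.

- $w\sqsubseteq_\delta v$ means that $w\le v$ and $\sqsubseteq_\delta$ holds on each side.
- $w\sqsubseteq^\dagger_\delta v$ means, in addition, that both objects of every added pair were unallocated in $w$.

The couplings of [1] are framed by $\delta$ and monotone in $\pi$, so they are upward closed under $\sqsubseteq_\delta$. Closure under $\sqsubseteq^\dagger_\delta$ is a weaker requirement.

## 3. The published rule is unsound

Rule rMLink [1, §8.2] assumes the following.

- A `let`-free client $C$ has a covered specification $s$ and respects $\delta$.
- Two bodies meet the unary specification $\Phi(m)$ and never shrink the boundary.
- The pair of bodies satisfies $\mathrm{locEq}_\delta(\Phi(m))\odot J$.
- The coupling $J$ is framed, monotone and initially true.

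It concludes that the two linked programs satisfy $\mathrm{locEq}_\delta(s)$.

**Theorem 2.** This rule is unsound, even for $J=\mathrm{true}$ and programs without loops, recursion or allocation.

*Proof.* Let class $K$ have one integer field $f$. Take variables $a,b,y$ of type $K$, integers $t,z$, and a region $\mathit{pool}$. Define

$$\begin{aligned}
\delta&=\mathsf{rd}\ y,\ \mathit{pool},\ \mathit{pool}{\cdot}f,\\
R&=\big(a\ne\mathrm{null}\wedge b\ne\mathrm{null}\wedge(y=a\vee y=b)\wedge(b\in\mathit{pool}\Rightarrow b.f=t)\big),\\
\eta&=\mathsf{rd}\ a,b,t,\{b\}{\cdot}f;\quad\mathsf{rw}\ z,y,\mathit{pool},\{y\}{\cdot}f,\\
\varepsilon&=\mathsf{rd}\ a,b,t;\quad\mathsf{rw}\ z,y,\mathit{pool},\{a\}{\cdot}f,\{b\}{\cdot}f.
\end{aligned}$$

Put $\Phi(m)=R\leadsto R\,[\eta]$ and $s=R\leadsto R\,[\varepsilon]$. The programs are:

```
B  :  z := b.f;  pool := pool ∪ {y};  y.f := t;  y := a
B' :  z := b.f;  pool := pool ∪ {y};  y.f := t;  y := b
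C  :  m(); m(); m()
```

*The client premise.* The specification $s$ is covered. Under $R$, the effect $\eta$ is contained in $\varepsilon$. The locations denoted by $\varepsilon$ are fixed, because $a$ and $b$ are never written. So the client judgment is derivable by Call, Conseq and Seq, up to inessential snapshot conjuncts. It is also valid in the sense of [1, Definition 5.10]. Each call starts and ends in $R$, and its encapsulation conditions are clauses (c) and (d) of [1, Definition 5.9].

*The unary premises.* Each body preserves $R$, reads and writes within $\eta$, and only enlarges the boundary.

*The relational premise.* The location $y.f$ that is written ends inside the boundary, as do $y$ and $\mathit{pool}$. So only agreement on $z$ is required. The precondition gives agreement on $b$ and $t$. If $b\notin\mathit{pool}$ on at least one side, it also gives agreement on $b.f$. Otherwise $b.f=t$ on both sides, by $R$. In either case $z$ receives equal values.

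*The conclusion fails.* Start both programs in the same state, with the identity bijection. Let $a$ and $b$ be distinct objects, $y=a$, $a.f=b.f=z=0$, $t=1$ and $\mathit{pool}=\varnothing$. The left program never writes $b.f$, so it ends with $z=0$. The right program sets $b.f$ to $1$ in its second call, so it ends with $z=1$. But $z$ is writable and outside the boundary, so the conclusion requires agreement on $z$. ∎

In the second call, the right side changes $b.f$ and hides it, while the left $b.f$ stays visible. The contract $\mathrm{locEq}$ permits this and $\mathrm{Eq}$ does not. The gap in [1] is in the appendix lemma "preservation of agreement". Its proof applies an agreement that excludes the right boundary to a location not known to be outside that boundary.

## 4. Correctness of clients

Validity in [1] quantifies over a restricted class of method denotations, and this causes a second, independent failure. By [1, Definition 5.9(d)(i)], a method with empty read effect diverges everywhere or nowhere. A method specified by $\mathrm{true}\leadsto y=0\,[\,]$ must diverge when $y\neq0$, so it diverges everywhere. Hence the client judgment $m():y=0\leadsto\mathrm{false}\,[\,]$ is valid. Yet `skip` implements $m$ under the hidden invariant $y=0$.

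We therefore follow [3, 4] and let a call return any result that its specification permits.

Let $\Phi$ assign specifications to methods. A *$\Phi$-run* is a finite sequence of ordinary steps and call steps. A call step goes from $(k,\sigma)$, calling $m$ with $\sigma\in\mathrm{pre}\,\Phi(m)$, to any $(k^+,\tau)$ with $(\sigma,\tau)\in\mathrm{post}\,\Phi(m)$.

An ordinary step *reads* the global variables it evaluates, any field it loads, and the $f$-fields of the objects in $G$ for each image $G{\cdot}f$ it evaluates.

Let $\mathcal N$ be a finite set of modules. Each $N\in\mathcal N$ has a boundary $\delta_N$ and a set $A_N$ of methods allowed to cross it. In [1], these are the methods of $N$ and of modules that import $N$. Let $\delta$ be the union of the $\delta_N$.

**Definition.** For $s=P\leadsto Q\,[\varepsilon]$, the judgment $\Phi\models_{\mathcal N}C:s$ means the following. Suppose a $\Phi$-run of $C$ from $\sigma_0\in\mathrm{pre}\,s$ reaches $(k,\sigma)$. Let $\mathit{Rd}$ consist of $\mathrm{rd}_\varepsilon(\sigma_0)$ and the locations allocated since $\sigma_0$. Then:

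- **(U1)** $k$ is not faulted. If $k$ is done, then $(\sigma_0,\sigma)\in\mathrm{post}\,s$.
- **(U2)** If $k$ is calling $m$, whose effect is $\eta$, then $\sigma\in\mathrm{pre}\,\Phi(m)$ and $\mathrm{rd}_\eta(\sigma)\subseteq\mathit{Rd}$. For each $N\in\mathcal N$ with $m\notin A_N$, the set $\mathrm{rd}_\eta(\sigma)$ misses $\delta_N(\sigma)$, and every permitted result $\tau$ has $\sigma\sqsubseteq_{\delta_N}\tau$.
- **(U3)** If $k$ is internal, its step reads only locations in $\mathit{Rd}\setminus\delta(\sigma)$, and every next state $\tau$ has $\sigma\sqsubseteq_\delta\tau$.

No monotonicity of boundaries is required. A judgment $\Phi\vdash_M C:s$ of [1] is read with $\mathcal N$ the set of modules of $\Phi$ other than $M$.

**Proposition 3.** The unary rules of [1, §6.2 and Appendix B] are sound for this judgment. They remain sound if the boundary monotonicity premises of ModIntro and CtxIntroCall are deleted.

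*Proof.* Snapshot variables keep fixed values along a run.

*Axioms.* The assignment, load, store and allocation axioms list the locations they access, and $\mathcal N$ is empty. In Call, the only module is the callee's own, whose boundary it may cross.

*Structural rules.* Conseq only enlarges the permitted effects. Conj and Disj use the same runs as their premises. In Frame, the write condition and the separation premise preserve the framed assertion. For Exist and Var, extend the state by the witness or by the local variable, which no call changes.

*If, Seq and While.* The variables of a test are included in the effect and are outside $\delta$, by the side conditions. Split the remainder of a run into runs of the subcommands, and induct on their number. Each starts in its precondition. Immunity ensures that its effect denotes the same locations as it did at $\sigma_0$. The additional region $H$ in Seq and While is disjoint from the initially allocated set, so its fields are fresh.

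*Context rules.* ModIntro, CtxIntroIn1 and CtxIntroIn2 add no nonempty boundary. CtxIntroCall adds only a boundary that the callee may cross. In CtxIntro the command makes at most one step or call. Its reads and changes lie within $\varepsilon$, which the side conditions separate from the new boundary.

*SOF.* A run under the strengthened hypotheses is a run under the original ones. The invariant holds throughout it. It is preserved by ordinary steps by (U3), by calls outside $A_N$ by (U2), and by the other calls by their strengthened postconditions. So the strengthened preconditions and the final postcondition hold.

*Link.* Induct along a run of the linked program, with the following invariant. Each stack entry has been reached by a run of its own command, under the premises' hypotheses, from its precondition. A suspended entry's run ends at its pending call. Also, each entry's set $\mathit{Rd}$ is contained in that of the entry below.

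A push preserves the invariant by (U2). At a pop, (U1) for the body shows that the outcome is a permitted result, so the caller's run extends by a call step. The import condition ensures that each body respects all modules of the conclusion. Thus the conditions for the top entry give (U1)–(U3) for the stack. This argument allows recursion. ∎

## 5. The relational judgment

A *call pattern* is $(m,m)$, $(m,-)$ or $(-,m)$. Its *active* sides are those marked $m$. A *context* $\Psi$ assigns contracts to some patterns.

A *guard* is a pair $(\sqsubseteq,A)$ of a preorder on worlds and a set of methods. It expresses that only calls to $A$ may violate $\sqsubseteq$. For a set $\mathcal G$ of guards, let $\sqsubseteq_{\mathcal G}$ be the intersection of $\le$ with all their preorders.

A *position* $(k,k',w)$ consists of two controls and a world. Fix $\Psi$ and $\mathcal G$. Given a set $X$ of positions and a set $Z$ of worlds, a position $(k,k',w)$ is an *exit* if one of the following holds.

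- **(a)** Both controls are done and $w\in Z$.
- **(b)** For some pattern $h$ of $\Psi$, with method $m$, the active sides are calling $m$ and $w\in\mathrm{pre}\,\Psi(h)$. Moreover, for every $u$ with $(w,u)\in\mathrm{post}\,\Psi(h)$:
  - advancing the active controls past the call and replacing $w$ by $u$ gives a position in $X$;
  - $w\sqsubseteq u$ for every guard $(\sqsubseteq,A)\in\mathcal G$ with $m\notin A$.

The set $X$ is a *$Z$-witness* if the following holds. For every $(k,k',w)\in X$ and every pair of complete segments from it, some pair of prefixes ends in the controls and states of an exit whose world $v$ satisfies $w\sqsubseteq_{\mathcal G}v$.

**Definition.** $\Psi\models_{\mathcal G}(C,C'):S$ means that, for each $w_0\in\mathrm{pre}\,S$, the initial position lies in a $Z$-witness for $Z=\{v:(w_0,v)\in\mathrm{post}\,S\}$.

The *termination-sensitive* judgment $\models^{\Downarrow}_{\mathcal G}$ also requires that all patterns be two-sided and that the witness satisfy:

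> **(T)** At each of its positions, if one side has a complete segment, so does the other.

A union of $Z$-witnesses is a $Z$-witness, and unions preserve (T). Judgments remain true when guards are dropped or hypotheses are added (two-sided ones, for $\models^\Downarrow$).

For closed commands with $\Psi$ and $\mathcal G$ empty, only exits (a) are possible. So $\models(C,C'):S$ is exactly satisfaction as defined in §2. The judgment $\models^\Downarrow$ adds that neither program faults and that one terminates if and only if the other does.

Witnesses can be given by inductive assertions, with any alignment of the two programs.

**Lemma 4.** Suppose each $(k,k',w)\in X$ is either an exit or has a nonempty set of internal sides with the following property. Any choice of one step on each of those sides leads to a position of $X$ with some world $v\sqsupseteq_{\mathcal G}w$. Then $X$ is a $Z$-witness. If all patterns are two-sided and these sets always contain both sides, then (T) holds.

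*Proof.* For the first claim, induct on the total length of the two segments. A complete segment from an internal control is nonempty, so a non-exit position can be advanced along them.

For (T), induct on the length of the given segment. At an exit, both sides have the empty complete segment. Otherwise, follow the given segment on its side and take any step on the other. ∎

## 6. The three rules

Let $g_N=(\sqsubseteq_{\delta_N},A_N)$, and let $g_\dagger=(\sqsubseteq_\delta^\dagger,\text{all methods})$.

For each method $m$, choose a set $\mathcal N_m\subseteq\mathcal N$ containing every $N\in\mathcal N$ with $m\in A_N$. Let $\delta_m$ be the union of its boundaries. The context $\mathrm{Eq}(\Phi)$ assigns $\mathrm{Eq}_{\delta_m}(\Phi(m))$ to $(m,m)$. With the least choice of $\mathcal N_m$, a method's contract mentions only the boundaries it may cross.

**Theorem 5.**

1. **Lifting.** If $\Phi\models_{\mathcal N}C:s$, then
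$$\mathrm{Eq}(\Phi)\models^\Downarrow_{\mathcal G}(C,C):\mathrm{Eq}_\delta(s),\qquad\mathcal G=\{g_N:N\in\mathcal N\}\cup\{g_\dagger\}.$$

2. **Second-order frame.** Let $(\sqsubseteq,A)\in\mathcal G$, let $J$ be upward closed under $\sqsubseteq$, and suppose no method of $\Psi$ is in $A$. If $\Psi,\Theta\models_{\mathcal G}(C,C'):S$, then
$$\Psi,\ \Theta\odot J\models_{\mathcal G}(C,C'):S\odot J.$$

3. **Linking.** Let $\Theta$ concern the methods $\bar m$, and $\Psi$ other methods. For $h=(m,m)$, $(m,-)$ or $(-,m)$, let $B_h$ be $(B_m,B'_m)$, $(B_m,\mathsf{skip})$ or $(\mathsf{skip},B'_m)$ respectively. Suppose that $\Psi,\Theta\models_{\mathcal G}(C,C'):S$, and that $\Psi,\Theta\models_{\mathcal G}B_h:\Theta(h)$ for every pattern $h$ of $\Theta$. Then
$$\Psi\models_{\mathcal G}\big(\mathsf{let}\ \bar m=\bar B\ \mathsf{in}\ C,\ \ \mathsf{let}\ \bar m=\bar B'\ \mathsf{in}\ C'\big):S.$$

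Parts 2 and 3 also hold with $\models^\Downarrow$ throughout.

### Proof of lifting

Fix $w_0$ in the precondition. Let $X$ consist of the positions $(k,k',w)$ such that:

- both configurations are reachable by $\Phi$-runs of $C$ from the states of $w_0$;
- $k$ and $k'$ have the same code and stack structure, and related local variables;
- $w_0\le w$ and $D_\delta(w)\subseteq D_\delta(w_0)$.

The initial position is in $X$. The set $D_\delta(w_0)$ misses $\mathrm{rd}_\varepsilon(w_0)$ and all later allocations. Hence, at every position of $X$,

$$D_\delta(w)\text{ misses the set }\mathit{Rd}\text{ of each side.}\tag{1}$$

We verify the hypothesis of Lemma 4. The two controls are of the same kind, and by (U1) they are not faulted.

*Both are done.* By (U1) and the definition of $X$, the postcondition of $\mathrm{Eq}_\delta(s)$ holds. This is an exit (a).

*Both are internal.* Take any step on each side. Neither faults, by (U1). By (U3) and (1), every location read is in $\mathrm{Ag}(w)$.

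The expressions evaluated therefore have related values, by induction on expressions. Equality and set operations respect relatedness because $\pi$ is injective. Class restriction does so because $\pi$ preserves classes. For an image $G{\cdot}f$, the values of $G$ are related, so the fields read on the two sides are partners, and they agree.

Thus tests choose the same branch, and loads return related values. An assignment or store writes related values to the same local variable or to a pair of partner locations. For an allocation, add the two new objects to $\pi$; their default fields agree. All other steps only rearrange the two controls in the same way, or introduce local variables with default values.

In each case the new world $v$ has $\mathrm{Ag}(v)\supseteq\mathrm{Ag}(w)\cup\mathrm{fresh}(w,v)$, using (F) for the untouched locations. By (U3), $w\sqsubseteq^\dagger_\delta v$, which implies $w\sqsubseteq_{\mathcal G}v$ and $\delta(v)=\delta(w)$. Hence $D_\delta(v)\subseteq D_\delta(w)$, and the new position is in $X$.

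*Both are calling $m$.* Let $\eta$ be the effect of $m$, and let $\gamma$ be the union of the boundaries in $\mathcal N\setminus\mathcal N_m$. Then $D_\delta(w)=D_{\delta_m}(w)\setminus\gamma(w)$.

By (U2), both states satisfy the unary precondition. By (U2) and (1), $\mathrm{rd}_\eta(w)$ misses both $D_\delta(w)$ and $\gamma(w)$, so it misses $D_{\delta_m}(w)$. Thus the relational precondition holds.

Let $u$ be any result allowed by the contract. Each side makes a legitimate call step. So (U2) gives the required guard conditions, and in particular $\gamma(u)=\gamma(w)$. Therefore

$$D_\delta(u)=D_{\delta_m}(u)\setminus\gamma(u)\subseteq D_{\delta_m}(w)\setminus\gamma(w)=D_\delta(w).$$

Local variables stay related because the bijection only grows. The resumed position is in $X$, so this is an exit (b). ∎

### Proof of the second-order frame rule

Let $X$ be a $Z$-witness for the premise, and let $X_J$ consist of its positions whose world is in $J$. We show that $X_J$ is a $(Z\cap J)$-witness for the conclusion.

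Starting from $w\in J$, use the exit supplied by $X$. Its world $v$ satisfies $w\sqsubseteq v$, so $v\in J$. This settles case (a), and gives the strengthened precondition in case (b).

For a call in $\Theta$, every result of the strengthened contract is a result of the original contract and lies in $J$. For a call in $\Psi$, the method is outside $A$. Every result $u$ then satisfies $v\sqsubseteq u$, so $u\in J$. In both cases the resumed position is in $X_J$.

Property (T) passes to subsets. ∎

### Proof of linking

Let $W(Z)$ be the union of all $Z$-witnesses for $\Psi,\Theta$ and $\mathcal G$. In the termination-sensitive case, use only witnesses satisfying (T). Fix $w_0\in\mathrm{pre}\,S$, and put $Z_0=\{v:(w_0,v)\in\mathrm{post}\,S\}$.

We represent two stacks by one list of pairs of controls. A one-sided call puts a *dummy* done control on the inactive side. Dummies are omitted when the list is read as two stacks. We use only lists in which the bottom pair has no dummy, no pair has two, and on each side only dummies lie above a dummy. The operations below preserve these conditions, since a dummy never calls.

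Define inductively when a list $K$ *accepts* a set of worlds:

- The empty list accepts $Z_0$.
- The list $K\cdot(k,k')$ accepts $Z$ if $K$ accepts some $Y$ such that $(k,k',u)\in W(Y)$ for all $u\in Z$.

Let $X$ consist of the positions represented by a list $K\cdot(k,k')$ and a world $w$, where $K$ accepts some $Z$ and $(k,k',w)\in W(Z)$. By the premise for $(C,C')$, the initial position is in $X$.

We show that $X$ is a $Z_0$-witness for $\Psi$. Take complete segments of the linked programs from a position of $X$, and induct on their total length.

Each segment begins with a complete segment of its top entry, taken to be empty for a dummy. Apply the witness property of $W(Z)$ to these. It gives prefixes reaching an exit $(l,l',v)$ with $w\sqsubseteq_{\mathcal G}v$. There are four cases.

1. *Exit (a), with $K$ empty.* Both linked programs are done and $v\in Z_0$. This is an exit for $X$.

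2. *Exit (b), with $h$ in $\Psi$.* The active linked programs are calling the same free method. Each result leads to a position of $W(Z)$ on top of $K$, hence to a position of $X$. The guard conditions carry over. This is an exit for $X$.

3. *Exit (a), with $K$ nonempty.* The next step on each non-dummy side is a pop. Since $v\in Z$ and $K$ accepts $Z$, the resulting position is in $X$.

4. *Exit (b), with $h$ in $\Theta$.* The next step on each active side is a push. Put $Z_1=\{u:(v,u)\in\mathrm{post}\,\Theta(h)\}$. By (b), $K$ followed by the pair of resumed controls accepts $Z_1$. Since $v\in\mathrm{pre}\,\Theta(h)$, the premise for $B_h$ puts its initial position with world $v$ in $W(Z_1)$. So the position after the push is in $X$.

In cases 3 and 4, at least one actual step has been consumed. Apply the induction hypothesis to the remaining segments, and use transitivity of $\sqsubseteq_{\mathcal G}$.

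It remains to prove (T) in the termination-sensitive case, where there are no dummies. Suppose one linked program has a complete segment, and induct on its length. Its top entry has a complete segment, so by (T) for $W(Z)$ the other top entry has one too. Apply the same four cases. In cases 1 and 2, the other linked program has completed a segment. In cases 3 and 4, both sides pop or both push. They reach a position of $X$ from which the given segment has a shorter remainder, and the induction hypothesis applies. ∎

## 7. The exact rule

Consider one module $N$ with boundary $\delta$ and an interface $\Phi$ of covered specifications, all of whose methods are in $A_N$. Let $\bar B$ and $\bar B'$ be implementations that call only these methods. Write

$$L[C]=\big(\mathsf{let}\ \bar m=\bar B\ \mathsf{in}\ C,\ \ \mathsf{let}\ \bar m=\bar B'\ \mathsf{in}\ C\big).$$

Clients may use additional global variables, which the module and its coupling ignore.

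For $s=P\leadsto Q\,[\eta]$, take a new region variable $r_f$ for each field $f$, and define

$$s^*=P\leadsto Q\,\big[\eta,\ \mathsf{rw}\,\delta,\ (\mathsf{rd}\,r_f,\ \mathsf{rw}\,r_f{\cdot}f)_{f}\big].$$

Here $\mathsf{rw}\,\delta$ permits reading and writing every item of $\delta$.

**Theorem 6.** Let $J$ be upward closed under $\sqsubseteq^\dagger_\delta$. The following are equivalent.

1. $\models L[m()]:\mathrm{Eq}_\delta(\Phi(m))\odot J$ for every $m$.
2. $\models L[C]:\mathrm{Eq}_\delta(s)\odot J$ whenever $\Phi\models_{\{N\}}C:s$.
3. $\models L[C]:\mathrm{locEq}_\delta(s)\odot J$ whenever $\Phi\models_{\{N\}}C:s$ and $s$ is covered.
4. For every $m$, the pair $L[m()]$ satisfies both $\mathrm{locEq}_\delta(\Phi(m))\odot J$ and $\mathrm{locEq}_\delta(\Phi(m)^*)\odot J$.

The termination-sensitive versions of these four statements are also equivalent.

If $J$ holds initially, statement 3 gives the local equivalence claimed by rMLink. Statement 4 consists of the old method obligation and one more obligation of the same syntactic form. So the repair needs no new assertion syntax.

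*Proof.* **1 ⇒ 2.** By (F), statement 1 remains true when unused global variables are added. Lift the client by Theorem 5(1). Conjoin $J$ to all contracts by Theorem 5(2), using $g_\dagger$. Drop the guards and apply Theorem 5(3), with the closed pairs $L[m()]$ as bodies. The resulting programs differ from $L[C]$ only by administrative pushes and pops.

**2 ⇒ 3.** This is Lemma 1.

**3 ⇒ 4.** The client $m()$ is valid for both $\Phi(m)$ and $\Phi(m)^*$, and both are covered.

**4 ⇒ 1.** Let $\eta$ be the effect of $m$. Take $w\in J$ satisfying the precondition, and two complete executions from it. The first obligation shows that neither faults and that each satisfies $\mathrm{post}\,\Phi(m)$. In the termination-sensitive version it also supplies (T).

Extend $w$ to $w^*$ by setting, on each side,

$$r_f=\{o: o.f\in\mathrm{Ag}(w)\}.$$

The two values of $r_f$ are related, since $\mathrm{Ag}(w)$ is closed under partners. Every additional readable location of $\Phi(m)^*$ is therefore hidden or in agreement. So $w^*$ satisfies the precondition of the second obligation.

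Apply that obligation to the same executions, and then forget the $r_f$. We obtain a final world $v\ge w$ in $J$ such that $D_\delta(v)$ misses

$$\mathrm{fresh}(w,v)\ \cup\ \mathrm{wr}_\eta(w)\ \cup\ \delta(w)\ \cup\ \{\text{heap locations in }\mathrm{Ag}(w)\}.$$

Any remaining location outside $D_\delta(w)$ is a variable in $\mathrm{Ag}(w)$ that $\eta$ does not allow to be written. It is unchanged on both sides, so it still agrees by (F). Hence $D_\delta(v)\subseteq D_\delta(w)$. ∎

For boundaries that never shrink, the extra obligation excludes only the behaviour exploited in Theorem 2.

**Proposition 7.** Suppose $(w,v)\in\mathrm{post}\,\mathrm{locEq}_\delta(s)$, where $s$ has effect $\eta$, and $\delta(w)\subseteq\delta(v)$. Then $D_\delta(v)\subseteq D_\delta(w)$, unless some location outside $\mathrm{wr}_\eta(w)\cup\delta(v)$ has a partner in $\mathrm{wr}_\eta(w)\cap\delta(v)$.

*Proof.* Let $l\in D_\delta(v)\setminus D_\delta(w)$. By $\mathrm{locEq}$, it is neither fresh nor writable. It lies outside $\delta(v)\supseteq\delta(w)$, so $l\in\mathrm{Ag}(w)$. It is unchanged, so by (F) its partner has changed and is therefore writable. That partner is not in $\mathrm{Ag}(v)$, so $\mathrm{locEq}$ forces it into $\delta(v)$. ∎

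For example, the exception cannot occur if the coupling says that partners are both hidden or both visible. That condition is not monotone in $\pi$, but it is closed under $\sqsubseteq^\dagger_\delta$, so Theorem 6 admits it.

## 8. Nested linking

Let $N_1,\dots,N_n$ be layers with disjoint interfaces $\Phi_1,\dots,\Phi_n$, and let $\mathcal N=\{N_1,\dots,N_n\}$. Layer $i$ may call layers $j\ge i$. Assume that no method of $\Phi_j$ is in $A_{N_i}$ when $j>i$.

Let $E_i$ be $\mathrm{Eq}(\Phi_i)$, optionally extended by any one-sided contracts for the same methods. Let $J_i$ be upward closed under $\sqsubseteq_{\delta_{N_i}}$. Put $\mathcal G_i=\{g_{N_j}:j>i\}$.

**Theorem 8.** Suppose that, for each $i$ and each pattern $h$ of $E_i$,

$$E_i\odot J_i,\ E_{i+1},\dots,E_n\ \models_{\mathcal G_i}\ B_h:E_i(h)\odot J_i .$$

Suppose also that $\Phi_1,\dots,\Phi_n\models_{\mathcal N}C:s$. Let $L_0=(C,C)$, and obtain $L_i$ by linking $L_{i-1}$ with the two implementations of layer $i$. Then

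$$\models L_n:\mathrm{Eq}_\delta(s)\odot(J_1\cap\dots\cap J_n).$$

If the premises for the bodies are termination-sensitive, so is the conclusion.

*Proof.* We prove by induction on $i$ that

$$E_{i+1},\dots,E_n\models_{\mathcal G_i}L_i:\mathrm{Eq}_\delta(s)\odot(J_1\cap\dots\cap J_i).$$

For $i=0$, use Theorem 5(1), drop $g_\dagger$, and add the optional hypotheses. To pass from $i-1$ to $i$, first apply Theorem 5(2) with $g_{N_i}$ and $J_i$. No later layer has a method in $A_{N_i}$, so only $E_i$ needs strengthening. Then drop $g_{N_i}$ and apply Theorem 5(3). ∎

For $n=2$, this is the derivation sought in [1, §8.5], with the corrected method contracts. Lemma 1 gives the conclusion in its original form.

## 9. An example with outward transfer

We compare an allocator that prepares one object in advance with one that allocates on demand. Class $K$ has one integer field $f$. The boundary is $\mathsf{rd}\ \mathit{sp},\{\mathit{sp}\}{\cdot}f$, and the single method has specification

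$$\mathrm{true}\leadsto \mathit{res}\ne\mathrm{null}\wedge\mathit{res}\ne\mathit{sp}\quad[\mathsf{rw}\ \mathit{res},\mathit{sp},\mathsf{alloc}].$$

The implementations are:

```
B  :  (if sp = null then res := new K else res := sp);  sp := new K
B' :  res := new K
```

Let $J$ say that the left $\mathit{sp}$ is null, or is an object outside $\mathrm{dom}\,\pi$ whose field is $0$. This is closed under $\sqsubseteq^\dagger_\delta$.

Both bodies terminate. Starting from $J$, the two returned objects are unpaired, so we may pair them. Then $\mathit{res}$ and $\mathit{res}.f$ agree. No other location leaves the boundary, and all other changed or fresh locations are hidden. So no visible disagreement is created, and $J$ holds again. By Theorem 6, from worlds in $J$ the implementations are interchangeable in every valid client, with termination preserved.

This example is outside the scope of [1] for two reasons. First, the left boundary releases the old $\mathit{sp}.f$.

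Second, no nonempty coupling closed under $\sqsubseteq_\delta$ can satisfy the method obligation. Given one, set $\mathit{res}$ to null on both sides and make a call. The left $\mathit{sp}$ is now an object $o$. If $o$ is unpaired, closure lets us allocate an object on the right and pair it with $o$. Reset $\mathit{res}$ to null and call again. The left side returns $o$, whose partner already exists, while the right side returns a fresh object. So $\mathit{res}$ disagrees, which violates both $\mathrm{Eq}$ and $\mathrm{locEq}$.

## 10. Scope

The results replace the three abstraction rules of [1] and the modular linking rule derived from them. They do not rely on the other relational rules of [1]. Theorem 6 is exact for a given coupling; it does not assert that every contextual equivalence has a coupling. The proofs are not machine-checked. I have not rerun the WhyRel case studies, and Theorem 2 does not show that any equivalence claimed in them is false.
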